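\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\To}{\longrightarrow}
\newcommand{\Alg}[1]{\underline{\operatorname{Alg}}_{F}(\mathtt{#1})}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

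\title{Flatness and equations for moduli stacks of unital algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{associative algebra, unital algebra, moduli stack, tensor category, Schur functor, tensor nilpotence}

\begin{abstract}
Muro proved, in many homotopical algebraic geometry contexts, that forgetting the unit is an affine finitely presented monomorphism between moduli stacks of associative algebras. We determine when this morphism is open in two stronger senses. Over a tensor category of characteristic zero, it is flat if and only if the category has moderate growth. In any stable context, its image is the vanishing locus of one perfect complex on the whole moduli stack, provided the underlying modules are Schur-finite of bounded rank. In characteristic zero, with a compact tensor unit, Schur-finiteness is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

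Let $R$ be an associative algebra of dimension $n$ over a field, possibly without unit. Write $l_e$ and $r_e$ for left and right multiplication by $e\in R$. Then
$$\det(l_e)\det(r_e)$$
is a polynomial in the coordinates of $e$, and it is non-zero exactly when $R$ has a unit. Hence unital algebras form an open substack of the stack of $n$-dimensional algebras, a fact which goes back to Gabriel \cite{gabriel}. In particular the inclusion is flat. Moreover, the Koszul complex on the coefficients of this polynomial is a perfect complex on the stack which is acyclic precisely at unital algebras.

In homotopical algebraic geometry \cite{hagII}, vector spaces give way to the objects of a symmetric monoidal homotopy theory $\C V$, here called a \emph{context}, and determinants are no longer available. For a stack $F$ of perfect modules, Muro \cite{muro} constructed the moduli stacks of unital and non-unital algebras with underlying module in $F$, and the morphism forgetting the unit,
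\begin{equation}\label{phi}
\phi_F\colon\Alg{uAss}\To\Alg{Ass}.
\end{equation}
His main theorem says that $\phi_F$ is affine, that it is a monomorphism if $\C V$ is simplicial or complicial, and that it is finitely presented if moreover $\C V$ is compactly generated with compact tensor unit.

A Zariski open immersion is a \emph{flat} finitely presented monomorphism, and flatness is left open in \cite{muro} outside stable contexts. In a stable context all morphisms are flat, so flatness says nothing. The analogue of the classical statement is then the existence of an \emph{equation} for $\phi_F$. By this we mean a perfect complex $K$ on $\Alg{Ass}$ whose value at an algebra $R$, over any base, is zero if and only if $R$ is unital.

We show that both properties can fail, and that both are governed by the same finiteness condition. In characteristic zero, an object is \emph{Schur-finite} if some Schur functor kills it. Appendix \ref{schur} contains an integral version and a notion of rank. The stack $F$ is \emph{bounded} if its modules are locally Schur-finite of bounded rank, see Definition \ref{bounded}. Vector bundles of a fixed rank form a bounded stack. So does any quasi-compact $F$ in complicial or brave new algebraic geometry.

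\begin{thm}\label{main}
Let $\C V$ be a context and $F$ a stack of perfect modules.
\begin{enumerate}
\item The morphism $\phi_F$ is an affine monomorphism. It is finitely presented if the tensor unit is compact. It is flat if filtered colimits are left exact and the modules in $F$ are retracts of finite free modules.
\item Let $\C C$ be a finitely generated tensor category over an algebraically closed field of characteristic zero. Let $\C V$ be $\Ind\C C$ or its connective derived category, and let $F$ consist of all perfect modules. Then $\phi_F$ is flat, hence a Zariski open immersion, if and only if $\C C$ has moderate growth.
\item If $\C V$ is stable and $F$ is bounded, then $\phi_F$ has an equation. It can be chosen in the thick subcategory generated by the tensor products of copies of the universal algebra and its dual.
\item If $\C V$ is stable and $\mathbb Q$-linear with compact tensor unit, and $F$ is quasi-compact, then $\phi_F$ has an equation if and only if all modules in $F$ are Schur-finite.
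\end{enumerate}
\end{thm}

Part (1) is the easy one. It combines Muro's retraction argument with Lurie's uniqueness theorem for units. Its proof also gives flatness in derived algebraic geometry, which is asked for in \cite{muro} and asserted in the introduction of \cite{units}. Our contribution is (2)--(4). By (2), the conclusion of Muro's theorem cannot be improved to `Zariski open immersion' in general, even for semisimple $\C V$. Part (3) needs no hypothesis on compactness or on the characteristic, and it is a global statement about a stack which is not affine. It is not a formal consequence of Muro's theorem even over an affine base, see Example \ref{deligne}.

The main step towards (3) is a nilpotence theorem for units, valid for all perfect algebras (Theorem \ref{nil}). It says that an algebra is unital as soon as a certain obstruction is tensor nilpotent. Its proof rests on the connectivity of chessboard complexes \cite{blvz}.

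We borrow several ideas. Deligne's work \cite{deligne} supplies Lemma \ref{split} and the fiber functor used in (2). Comparing an algebra with its module endomorphisms comes from Lurie \cite[\S5.4.3]{ha}, and our filtered obstruction theory is inspired by Burklund \cite{burklund}. The cubes in Lemma \ref{chess} are related to those of Arro's $\mathsf{FI}$-calculus \cite{arro}. Proposition \ref{enc} is a form of Balmer's exact-nilpotence condition \cite[Theorem A.1]{balmer}. Its deduction from Schur-finiteness is due to Hyslop \cite{hyslop} rationally, and the integral case is the subject of \cite{integral}. We claim no novelty for it, and prove it only because we need a specific form. The splitting argument in Section \ref{equations} is close to ideas of Balmer and Sanders \cite{tate}. Deligne's categories were used for counterexamples in tensor triangular geometry by Barthel, Hyslop and Ramzi \cite{bhr}.

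We do not settle (2), or the necessity in (4), in positive characteristic.

Section \ref{algebras} fixes the terminology and represents the locus where an algebra is unital. Flatness is the subject of Section \ref{flatness}, which completes the proofs of (1) and (2). The nilpotence theorem occupies Section \ref{nilpotence}. We deduce (3) in Section \ref{equations} and prove (4) in Section \ref{without}. The appendix collects what we need about Schur-finite objects.

\section{Algebras and units}\label{algebras}

We use the language of $\infty$-categories \cite{ha} instead of model categories. Equalities between maps are understood up to homotopy, and $[-,-]$ denotes homotopy classes.

\begin{defn}
A \emph{context} is a presentable additive $\infty$-category $\C V$ with a symmetric monoidal structure preserving colimits in each variable. The tensor unit is denoted by $\unit$. An object $M$ is \emph{perfect} if it is dualizable, and then we write $\End(M)=M\otimes M^\vee$. \emph{Commutative algebras} are unital $E_\infty$-algebras, while \emph{algebras} are non-unital $E_1$-algebras. A morphism of commutative algebras $A\to B$ is \emph{flat} if $-\otimes_AB$ preserves finite limits. It is \emph{finitely presented} if $B$ is a compact commutative $A$-algebra.
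\end{defn}

The category $\Mod(A)$ is again a context. If $\unit$ is compact, so is every perfect $A$-module.

A \emph{stack of perfect modules} $F$ assigns to each commutative algebra $A$ a union of components $F(A)$ of the space of perfect $A$-modules, compatibly with base change. The values at $A$ of the stacks in \eqref{phi} are the spaces of unital and non-unital algebras in $\Mod(A)$ with underlying module in $F(A)$. Descent plays no role below, so we do not fix a topology. Properties of $\phi_F$ refer to its pull-backs to affine stacks. A \emph{perfect complex} on a stack is a coherent family of perfect modules indexed by its points and compatible with base change.

\begin{thm}[{Lurie, \cite[Theorem 5.4.3.8]{ha}}]\label{lurie}
Let $R$ be an algebra in a monoidal $\infty$-category. The space of unital algebra structures extending that of $R$ is contractible if $R$ has a two-sided unit in the homotopy category, and empty otherwise.
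\end{thm}

In the first case we just say that $R$ is \emph{unital}.

\begin{prop}\label{locus}
Let $R$ be a perfect algebra in $\Mod(A)$. There is a commutative $A$-algebra $A_R$ such that $\Map_A(A_R,B)$ is contractible if $R\otimes_AB$ is unital, and empty otherwise. Its formation commutes with colimit-preserving symmetric monoidal functors. It is finitely presented if $\unit$ is compact.
\end{prop}

\begin{proof}
We may assume $A=\unit$. Let $U(B)$ be the space of unital structures on $R\otimes B$. Let $Z(B)$ be the space of elements $e$ of $R\otimes B$ equipped with homotopies from $l_e$ and $r_e$ to the identity. The functor $Z$ is corepresented by the push-out of
$$\Sym(R^\vee)\longleftarrow\Sym\big(\End(R)^\vee\oplus\End(R)^\vee\big)\To\unit,$$
which is compact if $\unit$ is. There is an obvious natural map $U\to Z$. By Theorem \ref{lurie}, $U$ is the $(-1)$-truncation of $Z$, so this map has a retraction. Hence $U$ is corepresented by a retract $A_R$ of the push-out.

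If $\Phi$ is symmetric monoidal with right adjoint $\Psi$, the space $Z(B)$ for $\Phi R$ is the space $Z(\Psi B)$ for $R$. Therefore $\Phi(A_R)$ has the required universal property for $\Phi R$.
\end{proof}

This proves the first two assertions of Theorem \ref{main} (1).

\begin{rem}
By \cite[Theorem 5.4.4.5 and Corollary 5.4.4.7]{ha}, Theorem \ref{lurie} also holds for $E_n$-algebras, $1\leq n\leq\infty$. The morphism forgetting the unit of an $E_n$-algebra is therefore a pull-back of $\phi_F$, and it inherits all the positive statements of Theorem \ref{main}.
\end{rem}

Both of our negative results start from the following lemma. Its proof is that of \cite[Lemme 2.8]{deligne}.

\begin{lem}\label{split}
Let $\C V$ be a $\mathbb Q$-linear context with compact tensor unit, and $M$ a perfect object which is not Schur-finite. There is a commutative algebra $C\neq0$ with $C$-module maps $v_i\colon C\to M\otimes C$ and $\ell_i\colon M\otimes C\to C$, $i\geq0$, such that $\ell_iv_j=\delta_{ij}$.
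\end{lem}

\begin{proof}
Over $\Sym(M\oplus M^\vee)$, the object $M$ has a tautological vector $v$ and a tautological covector $\ell$. The element $\delta=\ell v$ is the coevaluation of $M$. Let $C_1$ be the commutative algebra obtained by setting $\delta=1$. As an object, it is the cofiber of multiplication by $\delta-1$. It thus has the colimit along $\delta$ of the objects $\Sym^aM\otimes\Sym^aM^\vee$ as a direct summand.

Suppose $S_\lambda M\otimes C_1=0$ for a Schur functor $S_\lambda$. By compactness, $S_\lambda M\otimes\delta^a=0$ for some $a$. Since $\delta^a$ is the coevaluation of $\Sym^aM$, we get $S_\lambda M\otimes\Sym^aM=0$. This object is a non-empty sum of Schur functors of $M$, a contradiction.

Hence $M\otimes C_1=C_1\oplus M_1$ is not Schur-finite, and neither is $M_1$ \cite[Corollaire 1.13]{deligne}. Repeat the construction with $M_1$, and so on. The colimit $C$ of the resulting algebras is non-zero because $\unit$ is compact.
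\end{proof}

\section{Flatness}\label{flatness}

\begin{prop}\label{projective}
The morphism $A\to A_R$ is flat in each of the following cases.
\begin{enumerate}
\item $\C V$ is the context of connective spectra, of super vector spaces over a field of characteristic zero, or of connective complexes of such super vector spaces.
\item Filtered colimits in $\C V$ commute with finite limits, and $R$ is a retract of a finite free $A$-module.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), perfect modules are finitely generated projective. Hence $R\otimes_AB$ is unital if and only if the ordinary (super)algebra $\pi_0R\otimes_{\pi_0A}\pi_0B$ is. Let $I$ be the set of even elements $a\in\pi_0A$ such that $R[1/a]$ is unital. We claim that $I$ generates the unit ideal of $\pi_0A_R$.

Otherwise, take a prime $\mathfrak q\subset\pi_0A_R$ containing the image of $I$, and let $\mathfrak p\subset\pi_0A$ be its preimage. The algebra $\pi_0R$ has a unit over the residue field of $\mathfrak q$. The equations of a unit are linear, so it also has one over the residue field of $\mathfrak p$. Lift it to an even element $e\in\pi_0R_{\mathfrak p}$. By Nakayama's lemma, $l_e$ and $r_e$ are defined and invertible over $\pi_0A[1/a]$ for some even $a\notin\mathfrak p$. Then $l_e^{-1}(e)$ is a left unit and $r_e^{-1}(e)$ is a right unit. Thus $a\in I\subset\mathfrak p$, which is absurd.

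Choose $a_1,\dots,a_m\in I$ generating the unit ideal of $\pi_0A_R$. The functors inverting the $a_i$ are left exact and jointly conservative on $A_R$-modules, and $A_R[1/a_i]\simeq A[1/a_i]$. This proves (1).

In case (2), let $\Lambda$ be the connective commutative ring spectrum of endomorphisms of the $A$-module $A$. The canonical functor $\Phi$ from connective $\Lambda$-modules to $\Mod(A)$ is fully faithful on finitely generated projectives. Hence $R=\Phi R'$ for a perfect algebra $R'$, and $A_R=\Phi(\Lambda_{R'})$. By (1) and Lazard's theorem \cite[Theorem 7.2.2.15]{ha}, $\Lambda_{R'}$ is a filtered colimit of finite free modules. So is $A_R$, which is therefore flat.
\end{proof}

The proof of Theorem \ref{main} (1) is now complete.

\begin{rem}
Let $A$ be a simplicial commutative ring and $R$ an algebra on a vector bundle. The previous proof shows that $R\otimes_AB$ is unital if and only if $a_1,\dots,a_m$ generate the unit ideal of $\pi_0B$. Hence $\phi_F$ is an open immersion in derived algebraic geometry, in the usual sense.
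\end{rem}

A \emph{tensor category} over a field $\Bbbk$ is an essentially small $\Bbbk$-linear rigid abelian symmetric monoidal category with $[\unit,\unit]=\Bbbk$ and all objects of finite length. It is \emph{finitely generated} if it is generated by one object under sums, tensor products, duals and subquotients. It has \emph{moderate growth} if the length of $M^{\otimes n}$ grows at most exponentially for every $M$.

Let $\Bbbk$ be algebraically closed of characteristic zero. Deligne proved that moderate growth holds if and only if all objects are Schur-finite. He also proved that a finitely generated such category has an exact faithful symmetric monoidal functor to super vector spaces \cite[Proposition 0.5 and Th\'eor\`eme 0.6]{deligne}.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Suppose $\C C$ has moderate growth. Deligne's functor extends to a conservative symmetric monoidal functor from $\C V$ to one of the contexts of Proposition \ref{projective} (1), preserving colimits and finite limits. Such a functor reflects flatness, and it commutes with the formation of $A_R$. Hence $A\to A_R$ is flat.

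Now suppose that some $M$ in $\C C$ is not Schur-finite. The idea is that singular endomorphisms of $M$ are schematically dense. We make all constructions in the abelian category of modules over the algebra $C$ in $\Ind\C C$ given by Lemma \ref{split}, and omit $C$ from the notation.

Let $A=\Sym(\End(M)^\vee)$, and let $\gamma$ be the universal endomorphism of $M\otimes A$. Put $R=\End(M)\otimes A$ with product
$$x*y=x\gamma y.$$
Then $R\otimes_AB$ is unital if and only if $\gamma$ is invertible over $B$. In particular $A_R\neq0$, as we see by specializing $\gamma$ to the identity. Let $A'$ be the commutative $A$-algebra classifying a vector $v$ and a covector $\ell$ of $M$ with $\gamma v=0$ and $\ell v=1$. The endomorphism $\gamma$ is not invertible over any non-zero $A'$-algebra, so $A_R\otimes_AA'=0$ in either of the two contexts.

We claim that $A\to A'$ is injective. It preserves the degree in $\gamma$, so it is enough to consider the component $A_n$ of degree $n$. Take the coordinate algebra of $n$ vectors $w_1,\dots,w_n$ and $n$ covectors $\eta_1,\dots,\eta_n$ of $M$. Let $B_n$ be its quotient by the terms of degree $>n$ in the $\eta_i$. Over $B_n$, put
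$$m_i=\ell_i+\eta_i,\qquad\gamma=\sum_{i=1}^nw_im_i.$$
The matrix $(m_iv_j)_{1\leq i,j\leq n}$ is the identity modulo nilpotents, so it is invertible. Hence there is a vector $v=v_0+\sum_{j=1}^nc_jv_j$ killed by all $m_i$, and $\ell_0v=1$. Therefore the map $A\to B_n$ classifying $\gamma$ factors through $A'$. Project $B_n$ onto the component of degree one in each $w_i$ and each $\eta_i$. The resulting map
$$A_n=\Sym^n(\End(M)^\vee)\To(\End(M)^\vee)^{\otimes n}$$
is polarization, which is split injective in characteristic zero. The claim follows.

A left exact functor preserves monomorphisms. If $A\to A_R$ were flat, then $A_R\to A_R\otimes_AA'=0$ would be a monomorphism, contradicting $A_R\neq0$.
\end{proof}

\section{Nilpotence of the obstruction to a unit}\label{nilpotence}

In this section $\C V$ is a stable context and $R$ is any perfect algebra in $\C V$.

Let $Q$ be the cofiber of the map $(l,r)\colon R\to\End(R)\oplus\End(R)$ given by left and right multiplication. Let $q\colon\unit\to Q$ be the image of the pair of identities. Clearly $R$ is unital if and only if $q=0$. Let $\varepsilon\colon P\to\unit$ be the fiber of $q$. There is a map $u\colon P\to R$ such that multiplication by $u$ on either side is $\varepsilon\otimes R\colon P\otimes R\to R$. Put $f=q^\vee$, $Y=P^\vee$ and $g=\varepsilon^\vee$, and consider the exact triangles
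\begin{equation}\label{triangles}
Q^\vee\stackrel{f}\To\unit\stackrel{g}\To Y,\qquad\qquad H\stackrel{h}\To\unit\xrightarrow{\ g^{\otimes5}\ }Y^{\otimes5}.
\end{equation}
They are defined in any stable symmetric monoidal $\infty$-category, and they are preserved by exact symmetric monoidal functors.

\begin{thm}\label{nil}
For any object $W$ of $\C V$, we have $f\otimes W=0$ if and only if $h^{\otimes m}\otimes W=0$ for some $m$. The objects with this property form a localizing tensor ideal. In particular, $R$ is unital if and only if $h$ is tensor nilpotent.
\end{thm}

The proof takes place in the category of filtered objects $M=(\cdots\to M_j\to M_{j+1}\to\cdots)$ with Day convolution, see \cite[\S3]{rotation}. We call $j$ the \emph{weight}. Write $M(a)_j=M_{j-a}$, and let $\tau\colon M(1)\to M$ be the map given by the transitions. An object of $\C V$ is regarded as a filtered object which is constant in weights $\geq0$ and zero below. The functors $\gr$ and $M\mapsto M_\infty=\colim_jM_j$ are symmetric monoidal, and $\gr$ is conservative on objects vanishing in negative weights.

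The right adjoint of $\gr$ equips a graded object $G$ with zero transitions. We denote it by $G^\flat$. The cofiber of $\tau$ is $(\gr M)^\flat$, so \emph{a map which vanishes on $\gr$ factors through $\tau$}. Moreover, \emph{if each transition of $M$ is null then $\tau\colon M(1)\to M$ is null}. Indeed, retractions $\gr_jM\to M_j$ define an equivalence $M\simeq G^\flat$, and $\tau$ vanishes on $G^\flat$ by adjunction, since $\gr\tau=0$.

We need three lemmas. Let $Q_l$ be the cofiber of $l\colon R\to\End(R)$, and let $f_l\colon Q_l^\vee\to\unit$ be dual to the image of the identity. This is the obstruction to a left unit.

\begin{lem}\label{bar}
There is a filtered object $N$, vanishing in negative weights, and a map $\kappa\colon N\to N\otimes Y$ such that:
\begin{enumerate}
\item $\gr\kappa=\gr N\otimes g$;
\item $\kappa\tau=0$;
\item $f_l$ factors as $Q_l^\vee\simeq\Sigma^{-1}N_1\to\Sigma^{-1}N_\infty\to\unit$.
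\end{enumerate}
\end{lem}

\begin{proof}
Let $S=\unit\oplus R$ be the unitalization. The right $S$-module structure of $R$ makes $V=R^\vee$ a left $S$-module. For a right module $M$, put $M^{(0)}=M$ and let $M^{(j+1)}$ be the cofiber of the action $M^{(j)}\otimes S\to M^{(j)}$. In $\C V$, the action is naturally split by the unit of $S$. Hence the underlying object of $M^{(j)}$ is $\Sigma^jM\otimes R^{\otimes j}$, naturally in $M$. If $M$ is free, the action has an $S$-linear section with free cofiber. In that case all $M^{(j)}$ are free and all maps $M^{(j)}\to M^{(j+1)}$ are null.

For a module map $i\colon M\to M'$ and $j\geq0$, define $N(i)_j$ as the push-out of
$$M^{(j)}\otimes_SV\longleftarrow M\otimes_SV\To M'\otimes_SV,$$
and put $N(i)_j=0$ for $j<0$. Naturally in $i$, we have
\begin{equation}\label{grN}
\gr_0N(i)=M'\otimes_SV,\qquad\gr_{j+1}N(i)=\Sigma^{j+1}M\otimes R^{\otimes j}\otimes V.
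\end{equation}

Take $N=N(i)$ for the inclusion $i\colon R\to S$. Let $\tilde u\colon P\otimes S\to R$ be the module map extending $u$. We have morphisms of arrows
$$P\otimes(R\to S)\xrightarrow{\ (i,1)\ }P\otimes(S=S)\xrightarrow{\ (\tilde u,i\tilde u)\ }(R\to S).$$
They induce a map $P\otimes N\to N$, and we let $\kappa$ be its adjoint. On the terms \eqref{grN}, this map is given by the action of $u$ on $V$ and by left multiplication by $u$ on $M=R$, respectively. The former is the transpose of right multiplication by $u$. So both are given by $\varepsilon$, which proves (1). The map factors through $P\otimes N(S=S)$, whose transitions are null. This proves (2).

Finally, $N_j$ is the cofiber of a map $E_j\to V$, where $E_j$ is the fiber of $R\otimes_SV\to R^{(j)}\otimes_SV$. Evaluation yields compatible maps
$$\Sigma^{-1}N_j\To E_j\To R\otimes_SV\To\unit.$$
The map $E_1\to V$ is the action $R\otimes V\to V$, which is dual to $l$. The evaluation $R\otimes V\to\unit$ is dual to the identity $\unit\to\End(R)$. Hence (3) holds.
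\end{proof}

Let $\mathbf Y$ be the filtered object which is $0$ in negative weights, $\unit$ in weight $0$ and $Y$ in positive weights, with transition $g$. The next lemma says that its high tensor powers admit a multiplication by $Y$ in a linear range of weights.

\begin{lem}\label{chess}
Let $e\geq1$ and $n\geq2e-1$. Let $\mathbf A$ be the quotient of $\mathbf Y^{\otimes n}$ obtained by replacing the terms of weight $>e$ with zero. There is a map $\mu\colon Y\otimes\mathbf A(1)\to\mathbf A$ such that $\mu\circ(g\otimes\mathbf A(1))=\tau$.
\end{lem}

\begin{proof}
The category of finite sets and injections is the free symmetric monoidal $\infty$-category on an object with a map from the tensor unit. It is therefore enough to treat the universal case. Here $\C V$ consists of presheaves of spectra on this category, and $Y^{\otimes n}(T)=\Sigma^\infty_+\Inj(T,\{1,\dots,n\})$.

Let $\bar Y$ be the cofiber of $g$. The presheaf $\bar Y^{\otimes a}$ is concentrated on sets with $a$ elements. The spectrum of maps $\bar Y^{\otimes a}\to Z$ is the total fiber of the cube $T\mapsto Z(T)$, $T\subset\{1,\dots,a\}$. The filtered object $\mathbf Y^{\otimes n}$ is an iterated extension of objects $\bar Y^{\otimes b}(b)$, $b\geq0$. Hence $(\mathbf Y^{\otimes n})_a$ agrees with $Y^{\otimes n}$ on sets with at most $a$ elements.

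Let $1\leq a\leq e$. By these remarks, the spectrum of maps $\bar Y^{\otimes a}(a)\to\mathbf A$ is the total fiber of $T\mapsto\Sigma^\infty_+\Inj(T,\{1,\dots,n\})$. The homotopy colimit of the sets $\Inj(T,\{1,\dots,n\})$ over $T\neq\varnothing$ is the \emph{chessboard complex} $\Delta_{a,n}$, whose simplices are the non-empty partial injections from $\{1,\dots,a\}$ to $\{1,\dots,n\}$. So the total fiber is $\Sigma^{1-a}\Sigma^\infty\Delta_{a,n}$. By \cite[Theorem 1.1]{blvz}, $\Delta_{a,n}$ is $(\nu-2)$-connected for
$$\nu=\min\{a,\,n,\,\lfloor(a+n+1)/3\rfloor\},$$
and $\nu=a$ because $n\geq2a-1$. The total fiber is thus connective, and
$$[\Sigma^{-1}\bar Y^{\otimes a}(a),\mathbf A]=0.$$
This also holds for $a>e$, since then $\mathbf A_a=0$.

Consequently $[\Sigma^{-1}\bar Y(1)\otimes\mathbf Y^{\otimes n},\mathbf A]=0$, so the projection $\mathbf Y^{\otimes n}\to\mathbf A$ extends over $\mathbf Y\otimes\mathbf Y^{\otimes n}$. Maps to $\mathbf A$ only depend on the source in weights $\leq e$. We therefore obtain a retraction of $\mathbf A\to\mathbf Y\otimes\mathbf A$. Its restriction along $Y(1)\to\mathbf Y$ is the desired $\mu$.
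\end{proof}

\begin{lem}\label{twostep}
If $e\geq1$ and $n\geq2e-1$, the transition $(N\otimes\mathbf Y^{\otimes n})_{e-2}\to(N\otimes\mathbf Y^{\otimes n})_e$ is null.
\end{lem}

\begin{proof}
In weights $\leq e$ we may replace $\mathbf Y^{\otimes n}$ with $\mathbf A$, so it suffices to show that $\tau^2=0$ on $N\otimes\mathbf A$. By Lemma \ref{bar} (1), $\kappa=N\otimes g+\tau\theta$ for some $\theta\colon N\to N(1)\otimes Y$. Consider
\begin{align*}
\psi&=(N\otimes\mu)\circ(\kappa\otimes\mathbf A(1))\colon(N\otimes\mathbf A)(1)\To N\otimes\mathbf A,\\
\varphi&=(N\otimes\mu)\circ(\theta\otimes\mathbf A)\colon N\otimes\mathbf A\To N\otimes\mathbf A.
\end{align*}
Lemma \ref{chess} and the naturality of $\tau$ give $\psi=(1+\varphi)\tau$. The map $\gr\varphi$ sends $\gr_jN\otimes\gr_b\mathbf A$ to $\gr_{j-1}N\otimes\gr_{b+1}\mathbf A$, so it is nilpotent in each weight. Hence $1+\varphi$ is an equivalence. By Lemma \ref{bar} (2), $(1+\varphi)\tau^2=\psi\tau=0$.
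\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
We first show that, for every $m$, the map $N_1\to N_\infty$ factors through $N_\infty\otimes h^{\otimes m}$. Let $\mathbf H$ be the fiber of $\unit\to\mathbf Y^{\otimes5}$. It is an extension of $\unit$ by $\Sigma^{-1}\mathbf Y^{\otimes5}$, so there is a tower
$$\mathbf H^{\otimes m}=Z^m\To\cdots\To Z^0=\unit$$
in which the fiber of $Z^k\to Z^{k-1}$ is a finite sum of copies of $\Sigma^{-k}\mathbf Y^{\otimes5k}$. We construct maps
$$N_1\To(N\otimes Z^k)_{2k+1}$$
lifting $N_1\to N_{2k+1}$, starting with the identity for $k=0$. The obstruction to lifting the $(k-1)^{\text{st}}$ map to $N\otimes Z^k$ takes values in a sum of shifts of $(N\otimes\mathbf Y^{\otimes5k})_{2k-1}$. It dies in weight $2k+1$ by Lemma \ref{twostep}, since $5k\geq2(2k+1)-1$ for $k\geq1$. This gives the $k^{\text{th}}$ map. Taking $k=m$ and passing to colimits, we get the factorization.

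Let $N'$ and $f_r$ be the analogues of $N$ and $f_l$ for the opposite algebra, which has the same triangles \eqref{triangles}. We prove that the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f\otimes W=0$.
\item[(b)] $N_\infty\otimes W=0=N'_\infty\otimes W$.
\item[(c)] $h^{\otimes m}\otimes W=0$ for some $m$.
\item[(d)] $f_l\otimes W=0=f_r\otimes W$.
\end{enumerate}
This suffices, since (b) defines a localizing tensor ideal.

Assume (a). Then $g\otimes W$ has a retraction. So does $g^{\otimes5}\otimes W$, which gives (c). Composing $\kappa\otimes W$ with the retraction, we obtain an endomorphism of $N\otimes W$ which is the identity on $\gr$, hence invertible. Its composite with $\tau$ is null. Thus $\tau=0$ on $N\otimes W$, and $N_\infty\otimes W=0$. The same applies to $N'$, so (b) holds.

Each of (b) and (c) implies (d), by Lemma \ref{bar} (3) and the first paragraph.

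Finally, let $E$ be the unital algebra of internal endomorphisms of $W$. By adjunction, $f_l\otimes W=0$ means that $\unit\to\End(R)\otimes E$ lifts along $l\otimes E$. Equivalently, the algebra $R\otimes E$ has a left unit in the homotopy category. In the same way, $f_r\otimes W=0$ means that it has a right unit, and (a) means that it has a two-sided unit. A left unit and a right unit coincide, so (d) implies (a).
\end{proof}

\section{Equations for stacks of unital algebras}\label{equations}

We now use the Schur rank and the tensor construction $\Theta_d$ of Appendix \ref{schur}.

\begin{defn}\label{bounded}
A property of an $A$-module holds \emph{locally} if it holds after each base change in some jointly conservative family. A stack of perfect modules $F$ is \emph{bounded} if there is a $d$ such that all its modules locally have Schur rank $\leq d$. It is \emph{quasi-compact} if it contains finitely many modules such that any other is locally a base change of one of them.
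\end{defn}

By Lemma \ref{closure}, every object in the thick subcategory generated by the tensor unit is Schur-finite. Hence all quasi-compact $F$ are bounded when $\C V$ is the category of modules over a commutative ring spectrum.

\begin{thm}\label{finite}
Let $R$ be a dualizable algebra in an idempotent complete stable symmetric monoidal $\infty$-category. Let $\C K$ be the thick subcategory generated by the objects $R^{\otimes a}\otimes(R^\vee)^{\otimes b}$, $a,b\geq0$. Suppose $\Theta_d(H)=0$ for some $d$, with $H$ as in \eqref{triangles}. Then there is an object $K$ of $\C K$ such that, for any exact symmetric monoidal functor $\Phi$ defined on $\C K$, the algebra $\Phi R$ is unital if and only if $\Phi K=0$.
\end{thm}

\begin{proof}
We work in the stable context $\Ind\C K$. Call an object $W$ \emph{regular} if $f\otimes W=0$, and \emph{singular} if $g^{\otimes m}\otimes W=0$ for some $m$. Regular objects form a localizing tensor ideal by Theorem \ref{nil}. Singular objects form a thick tensor ideal, since the exponents $m$ add up in extensions. Any map from a singular object to a regular object $W$ is null, because all $g^{\otimes m}\otimes W$ are split monomorphisms.

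It suffices to factor $f$ through a singular object $K$ of $\C K$. Indeed, $\Phi K=0$ then implies $\Phi f=0$. Conversely, if $\Phi f=0$ then $\Phi g$ is a split monomorphism, so $\Phi K=0$.

Let $\C J\subset\C K$ be the ideal of singular objects. We must prove that $f$ vanishes in $\C K/\C J$. Suppose $g^{\otimes m}\otimes W$ vanishes in this quotient. Then it factors through an object of $\C J$, so $g^{\otimes m'}\otimes W=0$ in $\C K$ for a bigger $m'$. Thus $\C K/\C J$ has no non-zero singular objects. Neither has its idempotent completion, since $W\oplus\Sigma W$ lies in $\C K/\C J$ for any $W$ in the completion. The hypothesis on $H$ passes to this category. We may therefore assume that $\C J=0$, and we must show that $f=0$.

Let $L$ be the localization of $\Ind\C K$ away from the regular objects of $\C K$. It is smashing and symmetric monoidal, and there are exact triangles
$$\Gamma W\To W\To LW\To\Sigma\Gamma W$$
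with $\Gamma W$ regular. If $L=0$ then $\unit$ is regular and we are done.

Otherwise, apply Proposition \ref{enc} to the second triangle of \eqref{triangles} in the category of compact $L$-local objects. We obtain a non-zero such object $Z$ on which $h$ or $g$ is tensor nilpotent. Replacing $Z$ with $Z\oplus\Sigma Z$, we may suppose $Z=LW$ with $W$ in $\C K$, by the Neeman--Thomason theorem \cite[Theorem 4.4.9 and Corollary 4.5.12]{neeman}.

If $h$ is nilpotent on $LW$, then $LW$ is regular by Theorem \ref{nil}. Hence $W$ is regular and $LW=0$. If $g$ is nilpotent on $LW$, then $LW\to\Sigma\Gamma W$ is null. Hence $LW$ is a singular retract of $W$, so it lies in $\C J=0$. Both cases contradict $Z\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $R$ be the universal algebra in the category of perfect complexes on $\Alg{Ass}$, formed in a bigger universe if necessary. The object $H$ is built from $R$ and $\unit$ by a fixed finite sequence of tensor products, duals, shifts and extensions. By Lemma \ref{closure}, there is a $d$ such that the value of $H$ at any point locally has Schur rank $\leq d$. By Lemma \ref{theta}, $\Theta_d(H)$ vanishes at every point, so it is zero. Now apply Theorem \ref{finite}, taking for $\Phi$ the evaluations at points.
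\end{proof}

\section{Stacks without equations}\label{without}

In this section $\C V$ is a $\mathbb Q$-linear stable context with compact tensor unit. We show that the degree of an equation is bounded below by the number of copies of $\unit$ which split off the underlying module.

We consider $\mathbb Z^n$-graded objects. Let $e_1,\dots,e_n$ be the basis of $\mathbb Z^n$, and $\unit[s_i]$ the polynomial algebra on a generator of degree $e_i$. A \emph{degree} of a graded object $Z$ is a vector $\chi$ with $Z_\chi\neq0$.

\begin{lem}\label{weights}
Let $Z\neq0$ be a graded object. Suppose that, for each $1\leq i\leq n$, there is a perfect graded $\unit[s_i]$-module $K^i$ with $K^i/s_i\simeq Z$ and $K^i[1/s_i]=0$. Then $Z$ has a degree all of whose coordinates are non-zero.
\end{lem}

\begin{proof}
Let $\chi$ be a degree of $Z$ with $\chi_i=0$. It is enough to find another one of the form $\chi+ae_i$ with $a\neq0$. If there is none, then $s_i\colon K^i_{\chi+(a-1)e_i}\to K^i_{\chi+ae_i}$ is an equivalence for all $a\neq0$. The module $K^i$ is compact, so the $i^{\text{th}}$ coordinates of its degrees are bounded below. Hence $K^i_{\chi-e_i}=0$, and $K^i[1/s_i]_\chi=K^i_\chi=Z_\chi\neq0$, a contradiction.
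\end{proof}

Suppose that $M=\unit v_1\oplus\cdots\oplus\unit v_n\oplus M'$. Place $v_j$ in degree $e_j$ and $M'$ in degree $0$. Let $W$ be the sum of all summands other than $\unit v_i$. We define a graded algebra $R^i$ over $\unit[s_i]$, with underlying module $M[s_i]$, by
\begin{equation}\label{family}
v_iv_i=s_iv_i,\qquad v_iw=wv_i=s_iw,\qquad ww'=0,\qquad w,w'\in W.
\end{equation}
These formulas define a strictly associative algebra in the ordinary category of graded Schur functors of $W$ over $\mathbb Q$, hence an algebra in our sense. The product of $R^i/s_i$ is zero, while $R^i[1/s_i]$ has unit $v_i/s_i$.

\begin{thm}\label{necessary}
If $\phi_F$ has an equation, then all modules in $F$ are Schur-finite.
\end{thm}

\begin{proof}
Let $K$ be an equation, and suppose that a module $M$ in $F$ is not Schur-finite. By Lemma \ref{split}, after passing to modules over a suitable commutative algebra, we may assume that $\C V\neq0$ and that $M$ is an object of $\C V$ with vectors and covectors satisfying $\ell_iv_j=\delta_{ij}$ for all $i,j\geq1$.

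Let $Z$ be the value of $K$ at $M$ with the zero product. This algebra is not unital, so $Z\neq0$. For any commutative algebra $B$, the automorphisms of $M\otimes B$ preserve the zero product. Hence they act on $Z\otimes B$, naturally in $B$. Put
$$B_n=\unit[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad\gamma_n=1+\sum_{i=1}^n(t_i-1)v_i\ell_i.$$
Thus $\gamma_n$ is the action of the torus $T=\mathbb G_m^n$ corresponding to the above grading of $M$. The induced action on $Z$ is a $\mathbb Z^n$-grading, and $\gamma_n$ acts on $Z_\chi$ by $t^\chi$.

We claim that there is a $D$, independent of $n$, such that all degrees of $Z$ have at most $D$ non-zero coordinates. Let $B_n^{\leq D}$ be the summand of $B_n$ spanned by the monomials involving at most $D$ variables. This is a multiplicative filtration, so
$$B=\colim_D\prod_nB_n^{\leq D}$$
is a commutative algebra with maps to all $B_n$. By compactness, the ring of homotopy classes of endomorphisms of $M\otimes B$ is the subring
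$$\colim_D\prod_n[\End(M)^\vee,B_n^{\leq D}]\subset\prod_n[\End(M)^\vee,B_n].$$
It contains the sequences $(\gamma_n)$ and $(\gamma_n^{-1})$. Hence $(\gamma_n)$ is an automorphism of $M\otimes B$, and its action gives a map $Z\to Z\otimes B$. Since $Z$ is compact, this map factors through some stage $D$ of the colimit. So the action of each $\gamma_n$ factors through $Z\otimes B_n^{\leq D}$, which is the claim.

On the other hand, \eqref{family} defines a morphism $[\mathbb A^1/T]\to\Alg{Ass}$ for each $i$. The pull-back of $K$ is a perfect graded $\unit[s_i]$-module $K^i$ with $K^i/s_i\simeq Z$ and $K^i[1/s_i]=0$. Lemma \ref{weights} now shows that $n\leq D$ for all $n$, which is impossible.
\end{proof}

A quasi-compact stack of Schur-finite modules is bounded. Therefore Theorem \ref{main} (4) follows from (3) and Theorem \ref{necessary}.

Our last example shows that equations may fail to exist even over an affine base.

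\begin{exm}\label{deligne}
Let $\C C=\Rep(\GL_t)$ be Deligne's category for $t\in\mathbb C\setminus\mathbb Z$. It is a semisimple tensor category, freely generated by a dualizable object $M$ of dimension $t$ \cite[\S10]{deligneSt}. Let $\C V$ be the derived category of $\Ind\C C$. Let $A$ be the commutative algebra in $\Ind\C C$ classifying associative products on $M$, and $R=M\otimes A$ the universal one. Then $A\to A_R$ is a Zariski open immersion, by Proposition \ref{locus} and stability. However, no perfect $A$-module $K$ vanishes exactly over the $A_R$-algebras.

Indeed, such a $K$ would lie in the thick subcategory generated by the modules $M^{\otimes a}\otimes(M^\vee)^{\otimes b}\otimes A$ with $a+b\leq D$, for some $D$. Its fiber $Z$ at the zero product would be non-zero. Take $n>D$, and let $M'$ be the generator of $\Rep(\GL_{t-n})$. There is a tensor functor $\Phi$ from $\C C$ to $\mathbb Z^n$-graded objects of $\Rep(\GL_{t-n})$, necessarily exact and faithful, with $\Phi M=\unit v_1\oplus\cdots\oplus\unit v_n\oplus M'$. Then $\Phi Z\neq0$, and its degrees have at most $D$ non-zero coordinates. The products \eqref{family} define maps $\Phi A\to\unit[s_i]$, which factor through $\Phi(A_R)$ after inverting $s_i$. The base changes of $\Phi K$ along them contradict Lemma \ref{weights}.
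\end{exm}

\appendix

\section{Schur-finite objects}\label{schur}

Let $\mathfrak S_n$ be the symmetric group, and $V_d$ the free super abelian group of rank $d|d$. Let $J_{d,n}\subset\mathbb Z\mathfrak S_n$ be the annihilator of $V_d^{\otimes n}$, where permutations act with Koszul signs.

\begin{defn}
An object $X$ of an additive symmetric monoidal $\infty$-category has \emph{Schur rank $\leq d$} if, for each $n$, some power of $J_{d,n}$ acts as zero on $X^{\otimes n}$ in the homotopy category. It is \emph{Schur-finite} if this holds for some $d$.
\end{defn}

The ideal $J_{d,n}\otimes\mathbb Q$ is the sum of the blocks of the partitions containing a square of side $d+1$. Moreover, rationally, $S_\lambda X=0$ implies $S_{\lambda'}X=0$ for all $\lambda'\supset\lambda$ \cite[Corollaires 1.9 and 1.7]{deligne}. In the $\mathbb Q$-linear case we thus recover the usual notion.

From now on we work in an idempotent complete stable symmetric monoidal $\infty$-category $\C K$.

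\begin{lem}\label{closure}
The shifts of $\unit$ have Schur rank $\leq1$. Suppose $X$ and $X'$ have Schur ranks $\leq d$ and $\leq d'$. Then retracts and duals of $X$ have rank $\leq d$, the product $X\otimes X'$ has rank $\leq2dd'$, and any extension of $X'$ by $X$ has rank $\leq d+d'$.
\end{lem}

\begin{proof}
Permutations act on the powers of a shift of $\unit$ trivially or by their sign. Retracts are clear. For duals, note that $V_d^{\otimes n}$ is self-dual, so $J_{d,n}$ is stable under $\sigma\mapsto\sigma^{-1}$.

For any $W$, the $\mathfrak S_a\times\mathfrak S_b$-module $[W,X^{\otimes a}\otimes X'^{\otimes b}]$ has a finite filtration whose quotients are modules over
$$\mathbb Z\mathfrak S_a/J_{d,a}\otimes\mathbb Z\mathfrak S_b/J_{d',b}.$$
This ring embeds in $\End(V_d^{\otimes a}\otimes V_{d'}^{\otimes b})$, as all groups involved are torsion free. So those quotients are subquotients of sums of copies of $V_d^{\otimes a}\otimes V_{d'}^{\otimes b}$. Taking $a=b$ and restricting to the diagonal proves the claim on tensor products, since $V_d\otimes V_{d'}=V_{2dd'}$.

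If $X''$ is an extension, then $X''^{\otimes n}$ has a finite equivariant filtration whose quotients are induced from the objects $X^{\otimes a}\otimes X'^{\otimes b}$, $a+b=n$. The module induced from $V_d^{\otimes a}\otimes V_{d'}^{\otimes b}$ is a summand of $V_{d+d'}^{\otimes n}$. By the long exact sequences, a power of $J_{d+d',n}$ kills $[W,X''^{\otimes n}]$. Now take $W=X''^{\otimes n}$.
\end{proof}

Nilpotence of an action cannot be checked pointwise on a stack, so we replace it with the vanishing of an object. The idempotents below go back to J.~Smith, see \cite[Appendix C]{ravenel}.

Fix $d$ and put $k=2d+1$. For a prime $p$, consider the partition
$$\big((p-1)k,\ (p-1)(k-1),\ \dots,\ p-1\big).$$
Let $n_p$ be its size, $c_p\in\mathbb Z\mathfrak S_{n_p}$ a Young symmetrizer, and $b_p$ the product of its hook lengths, so that $c_p^2=b_pc_p$. The partition contains a square of side $d+1$, hence $c_p\in J_{d,n_p}$. The hook lengths in its first column are $p-1,2p-1,\dots,kp-1$. It is therefore a $p$-core, and $p\nmid b_p$. Let $\mathcal P$ consist of $2$ and the prime divisors of $b_2$. The integers $b_p$, $p\in\mathcal P$, have no common factor. Define
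$$\Theta_d(X)=\bigotimes_{p\in\mathcal P}\cone\big(c_p-b_p\colon X^{\otimes n_p}\to X^{\otimes n_p}\big).$$
This construction commutes with exact symmetric monoidal functors.

\begin{lem}\label{theta}
If $X$ has Schur rank $\leq d$ then $\Theta_d(X)=0$.
\end{lem}

\begin{proof}
For large $j$, the element $c_p^{j+1}=b_p^jc_p$ acts as zero. Then $b_p^{j+1}=b_p^j(b_p-c_p)$ on $X^{\otimes n_p}$, so $b_p^{2j+2}$ kills the corresponding cone. The identity of $\Theta_d(X)$ is thus killed by integers without a common factor.
\end{proof}

\begin{prop}\label{enc}
Suppose $\C K\neq0$. Let $X\stackrel{x}\to\unit\stackrel{y}\to X'\stackrel{z}\to\Sigma X$ be an exact triangle with $\Theta_d(X)=0$. There is an object $Z\neq0$ and an $n$ such that $x^{\otimes n}\otimes Z=0$ or $y^{\otimes n}\otimes Z=0$.
\end{prop}

\begin{proof}
If some prime $q$ is not invertible on $\unit$, put $U=\cone(q\colon\unit\to\unit)$ and $\Lambda=\mathbb Z_{(q)}$. Note that $q^2$ kills $U$. Otherwise put $U=\unit$ and $\Lambda=\mathbb Q$. For a finitely generated projective right $\Lambda\mathfrak S_n$-module $\Pi$, we can form
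$$S_\Pi(W)=\Pi\otimes_{\Lambda\mathfrak S_n}(W^{\otimes n}\otimes U)$$
in the homotopy category. Let $\nu(W)\leq\infty$ be the least $n$ such that $S_\Pi(W)=0$ for some $\Pi\neq0$. We have $\nu(W)\geq1$ since $U\neq0$, and $\nu(\Sigma W)=\nu(W)$ by twisting with the sign.

We first check that $\nu(X)$ is finite. Suppose that $c_p-b_p$ is invertible on $X^{\otimes n_p}\otimes W$, where $W$ is a retract of a tensor multiple of $U$. Then $c_p$ acts as zero. If $b_p$ is invertible in $\Lambda$, the idempotent $c_p/b_p$ acts as zero. If not, then $b_p$ is both invertible and nilpotent on this object, so the idempotent $1$ acts as zero. Apply this in turn to each factor of $\Theta_d(X)\otimes U=0$, replacing that factor with the image of the idempotent. We find that a tensor product of non-zero idempotents acts as zero on $X^{\otimes n}\otimes U$, for $n=\sum_{p\in\mathcal P} n_p$.

Let $n=\min\{\nu(X),\nu(X')\}$. Passing to $\C K^{\mathrm{op}}$ if necessary, we may assume $n=\nu(X')$. Choose $\Pi\neq0$ with $S_\Pi(X')=0$, and let $\Pi'$ be its restriction to $\mathfrak S_{n-1}$. Then $Z=S_{\Pi'}(\Sigma X)$ is non-zero, by minimality of $n$. Consider the equivariant maps
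$$\bigoplus_{i=1}^nX'^{\otimes(n-1)}\To X'^{\otimes n}\To\bigoplus_{j=1}^n(\Sigma X)^{\otimes(n-1)}\otimes X'.$$
The first inserts $y$ in position $i$, and the second applies $z$ in all positions except $j$. Since $zy=0$, the composite is induced from the $\mathfrak S_{n-1}$-map $z^{\otimes(n-1)}\otimes y$. Tensoring with $U$ and $\Pi$, we see that $S_{\Pi'}(z)\otimes y$ factors through $S_\Pi(X')$. Hence
\begin{equation}\label{zero}
S_{\Pi'}(z)\otimes y=0.
\end{equation}

On the other hand $x\otimes y=yx=0$, so $\Sigma X\otimes y$ lifts along $z\otimes X'$. Therefore $(\Sigma X)^{\otimes(n-1)}\otimes y^{\otimes(n-1)}$ lifts along $z^{\otimes(n-1)}\otimes X'^{\otimes(n-1)}$. The map $S_{\Pi'}(z)$ is a retract of a finite sum of copies of $z^{\otimes(n-1)}\otimes U$. So $Z\otimes y^{\otimes(n-1)}$ lifts along $S_{\Pi'}(z)\otimes X'^{\otimes(n-1)}$. Tensoring once more with $y$ and using \eqref{zero}, we conclude that $Z\otimes y^{\otimes n}=0$.
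\end{proof}

\end{document}
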